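\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\vV}{{\mathcal V}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\eval}{ev}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Rational curves in fillings of real projective spaces]
{On the homology and the rational curves of symplectic fillings of real
projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every strong symplectic filling of the standard contact
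$\R\PP^{2n-1}$, $n\ge3$, resembles a resolution of $\C^n/\pm1$: its rational
cohomology ring contains that of $\C\PP^{n-1}$, and every nonzero class of
positive degree is detected by a Gromov--Witten invariant. In particular the
holomorphic spheres cover a set of codimension at most two. No
semipositivity is assumed. For the lens spaces $S^{2n-1}/\Z_k$ we determine
the least possible dimension of this set, for all $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Z_k$ act on $\C^n$ by scalar multiplication. The complex tangencies of
the unit sphere descend to the standard contact structure $\xi$ on the lens
space $S^{2n-1}/\Z_k$, which for $k=2$ is $\R\PP^{2n-1}$. Strong fillings of
these manifolds are provided by the resolutions of $\C^n/\Z_k$, the simplest
being $\oO_{\PP^{n-1}}(-k)$. Such a resolution retracts onto its exceptional
divisor, and this divisor is covered by rational curves; see \cite{HM}.
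Ghiggini and Niederkr\"uger \cite{GN} proved that $(\R\PP^{2n-1},\xi)$ has no
symplectically aspherical filling when $n\ge3$ is odd. We will show that, as
far as rational homology can tell, every filling has as many rational curves
as a resolution.

Let $(W,\omega)$ be a connected strong filling of $(S^{2n-1}/\Z_k,\xi)$. Its
completion agrees with $\C^n/\Z_k$ outside a compact set. We call a tame
almost complex structure $J$ on the completion \emph{admissible} if it is
standard outside a compact set. By the maximum principle the $J$-holomorphic
spheres stay in a compact region, so the genus zero Gromov--Witten
invariants $\GW_A$ are defined for insertions in $H^*(W;\Q)$. We say that
$\alpha\in H^*(W;\Q)$ is \emph{inert} if
\[
\GW_A(\alpha\beta_1,\beta_2,\beta_3)=0
\quad\text{for all $A\neq0$ and all $\beta_1,\beta_2,\beta_3\in H^*(W;\Q)$.}
\]
The inert classes form an ideal. In a symplectically aspherical filling
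every class is inert.

\begin{thm}\label{main}
Let $n\ge3$ and let $(W,\omega)$ be any strong filling of
$(\R\PP^{2n-1},\xi)$.
\begin{itemize}
\item[(a)] A generator of $H^2(\partial W;\Z)$ extends to a class
$\eta\in H^2(W;\Z)$ such that $\eta^{n-1}\ne0$ in rational cohomology. In
particular $b_{2i}(W)\ge1$ for $0\le i\le n-1$.
\item[(b)] For $i>0$, no nonzero class in $H^i(W;\Q)$ is inert.
\item[(c)] For every admissible $J$ there is a compact union $R$ of
nonconstant $J$-holomorphic spheres such that
$H^i(W;\Q)\to\check H^i(R;\Q)$ is injective for $i>0$.
\end{itemize}
Consequently $R$ has covering dimension at least $2n-2$.
\end{thm}

The bounds on the Betti numbers and on $\dim R$ are attained by
$\oO_{\PP^{n-1}}(-2)$. For $n=2$ the filling $T^*S^2$ violates (b) and (c).

The closest earlier results, besides \cite{GN}, are due to Zhou. He excluded
Liouville fillings of $\R\PP^{2n-1}$ first when $n$ is not a power of two
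\cite{Z1} and then for all $n\ge3$ \cite{Z2}, which settled a conjecture of
Eliashberg. This implies $b_2(W)\ge1$ for every strong filling. He also
showed in \cite{Z2} that all strong fillings are simply connected, and
excluded Liouville fillings for the links of many other terminal quotient
singularities. The singularity $\C^n/\Z_k$ is terminal only for $k<n$, but
our method is not confined to that range.

\begin{thm}\label{lens}
Let $n\ge3$, $k\ge2$, and let $(W,\omega)$ be any strong filling of
$(S^{2n-1}/\Z_k,\xi)$. Then \textup{(a)} holds, and \textup{(b)} and
\textup{(c)} hold in the degrees $0<i<2(2n-1-k)$. Consequently, if
$k\le2n-3$, then
\[
\dim R\ \ge\ 2\min\{n-1,\ 2n-2-k\}.
\]
For each such $k$ equality holds for some $W$ and $J$, while for
$k\ge 2n-2$ there are $W$ and $J$ without nonconstant holomorphic spheres.
\end{thm}

The case $i=2$ already rules out symplectically aspherical fillings for
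$2\le k\le 2n-3$. We do not decide whether Liouville fillings exist for all
$k\ge2n-2$, nor whether (c) holds with integer coefficients.

The proof goes as follows. As in \cite{GN}, and in dimension four in
\cite{McD}, we close up the filling by a divisor
$W_\infty\cong\C\PP^{n-1}$. The moduli spaces of spheres meeting $W_\infty$
carry a vector bundle with a section which, among the curves of low degree
joining two points of $W_\infty$, vanishes only at the line. We use this
section twice. With the integral virtual cycles of Bai and Xu \cite{BX} it
shows that the class of a line is primitive, which gives (a). With rational
coefficients it computes some of the Gromov--Witten invariants twisted by
the bundle. For an inert class, the spheres inside $W$ drop out of the
associativity equation of these invariants. What remains is a recursion in
$H^*(W_\infty)$, and we show that it has no solution.

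Up to sign, our twisted invariants are the local invariants of
$\oO(-W_\infty)$. In algebraic geometry these count maximally tangent curves
\cite{GGR}, and associativity has been used to compute such counts in
\cite{FW}. Lemma~\ref{local} below is a low degree relative of the quantum
Lefschetz and Serre theorems of \cite{CG}. Closed symplectic manifolds
containing a positive $\C\PP^{n-1}$ were studied by different means in
\cite{HR}.

\section{The moduli space of lines}

Throughout the paper $n\ge3$, $k\ge2$, and $J$ is a fixed admissible almost
complex structure. Cohomology has rational coefficients unless we say
otherwise.

\subsection{The compactified filling}

The complement of the origin in $\C^n/\Z_k$ is biholomorphic to the
complement of the zero section in $\oO_{\PP^{n-1}}(k)$. Adding the zero
section to the completion of $W$ gives a closed almost complex manifold
$(\oW,J)$ with a divisor $\iota\colon W_\infty\hookrightarrow\oW$. To tame
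$J$, write the standard K\"ahler potential as $e^t$ with $t=\log|z|^2$, and
modify it far out to an increasing, strictly convex function which equals
$Ct+C'+e^{-kt}$ for large $t$. This gives a symplectic form
$\overline\omega$ on $\oW$.

Let $D\in H^2(\oW;\Z)$ be Poincar\'e dual to $W_\infty$. Write
$H^*(W_\infty)=\Q[H]/(H^n)$ and $h=\iota^*D=kH$. The map $\iota^*$ is onto,
so its kernel $K$ is $H^*(W,\partial W)$. Since $\partial W$ is a rational
homology sphere, restriction identifies $K^i$ with $H^i(W)$ for $0<i<2n$. In
these degrees, for each nonzero $\alpha\in K^i$ there is $\beta\in K^{2n-i}$
with $\alpha\beta=\pt$, the class of a point. Note that $D\cdot K=0$. We
call a class in $K$ inert if its restriction to $W$ is inert.

Let $\Gamma$ be $H_2(\oW;\Z)$ modulo torsion, and put $|A|=D(A)$ for
$A\in\Gamma$. Along a line $\ell\subset W_\infty$ we have
\begin{equation}\label{splitting}
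T\oW|_\ell\cong\oO(2)\oplus\oO(1)^{\oplus(n-2)}\oplus\oO(k).
\end{equation}
We denote the class of a line by $\ell$ as well, so that $|\ell|=k$ and
$c_1(\ell)=n+k$.

Near $W_\infty$ the pull-back of $\oO_{\PP^{n-1}}(k)$ has a tautological
section $s$. Using $s$ to glue it to the trivial bundle, we obtain a line
bundle $L\to\oW$ with a section, still called $s$, whose zero set is
$W_\infty$. For every $J$-holomorphic map $u$, the bundle $u^*L$ and the
section $u^*s$ are holomorphic.

\begin{lemma}\label{positivity}
Let $u$ be a genus zero stable map in a class $A\ne0$. Then $u^*L$ has
nonnegative degree on each component. If $|A|=0$, then $u$ misses
$W_\infty$. If $|A|\le k$ and some nonconstant component lies in $W_\infty$,
then that component is a line and all the others are constant.
\end{lemma}

\begin{proof}
On a nonconstant component in $W_\infty$ the degree is a positive multiple
of $k$. On any other nonconstant component it is the number of zeros of
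$u^*s$. This proves the first two claims. In the last situation the given
component is a line, so all other nonconstant components miss $W_\infty$.
Since the image of $u$ is connected, there are none.
\end{proof}

\subsection{Virtual classes}

Let $\oM_m(A)$ be the space of genus zero stable maps to $\oW$ in the class
$A$ with $m$ marked points. We use the following three results. The first
two are the global Kuranishi charts of \cite{AMS,HS} (see also \cite{BX})
and the Kontsevich--Manin axioms for their virtual classes
\cite[Section~3]{Hi}. The third is the main theorem of \cite{BX}, which
carries out a proposal of Fukaya and Ono.

\begin{itemize}
\item[(V1)] $\oM_m(A)$ is the zero set of a continuous section $\mathcal S$
of an orbibundle $\mathcal E$ over a smooth orbifold $\mathcal U$, to which
the evaluation maps extend. Both are oriented and normally complex, and
$\dim\mathcal U-\operatorname{rk}\mathcal E=2(n-3+c_1(A)+m)$. Near a regular
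embedded sphere, $\mathcal U$ is a manifold and $\mathcal S$ is a
topological submersion inducing the usual orientation. The virtual class
$[\oM_m(A)]$ is the Euler class of $\mathcal E$ localised by $\mathcal S$.
It is a linear form on $\check H^*(\oM_m(A))$.

\item[(V2)] We have $[\oM_3(0)]=[\oW]$. For $\theta\in H^2(\oW)$ and
$A\neq0$, forgetting the last point maps
$\eval_{m+1}^*\theta\cap[\oM_{m+1}(A)]$ to $\theta(A)[\oM_m(A)]$. For each
division of four marked points into two pairs, the cap product of
$[\oM_4(A)]$ with the pull-back of the point class of $\overline M_{0,4}$ is
the image under the gluing maps of
\[
\sum_{A_1+A_2=A}(\eval_3\times\eval_1)^*\Delta\cap
\bigl([\oM_3(A_1)]\times[\oM_3(A_2)]\bigr),
\]
where $\Delta$ is the class of the diagonal.

\item[(V3)] Let an oriented, normally complex orbibundle over an oriented,
normally complex orbifold have a continuous section with compact zero set.
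Near that set, the section can be $C^0$-approximated by smooth sections
whose zeros with trivial isotropy are transverse and form a pseudocycle.
\end{itemize}

All we need to know about normal complex structures is that they persist
when a complex orbibundle is added to $\mathcal E$.

\subsection{A section which singles out the lines}

Let $|A|\ge1$ and let $u\colon C\to\oW$ be a stable map in the class $A$.
Denote the dualising sheaf of $C$ by $\omega_C$. By Lemma~\ref{positivity}
we have $H^0(C,u^*L^{-1})=0$, and hence $H^1(C,u^*L\otimes\omega_C)=0$. The
spaces
\[
\vV_u=H^0(C,u^*L\otimes\omega_C)
\]
therefore form a complex orbibundle $\vV$ of rank $|A|-1$ over $\oM_m(A)$,
namely the index bundle. It is compatible with forgetting marked points. For
$m\ge2$, allowing simple poles at the marked points $z_1,z_2$ gives a bundle
$\vV'$, and taking residues gives an exact sequence
\begin{equation}\label{residues}
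0\to\vV\to\vV'\to\eval_1^*L\oplus\eval_2^*L\to0 .
\end{equation}
Let $\nu$ be the section of $\omega_C(z_1+z_2)$ with residues $1$ and $-1$.
Then $\sigma(u)=u^*s\otimes\nu$ is a section of $\vV'$. It takes values in
$\vV$ wherever both $z_1$ and $z_2$ are mapped to $W_\infty$.

\begin{lemma}\label{section}
Let $1\le|A|\le k$.
\begin{itemize}
\item[(i)] If $\sigma(u)=0$, then either $u(z_1)=u(z_2)$, or $A=\ell$ and
the image of $u$ is a line in $W_\infty$.
\item[(ii)] Let $p\ne p'$ be points of $W_\infty$. At the line through $p$
and $p'$ the space $\oM_2(\ell)$ is regular and $(\eval_1,\eval_2)$ is a
submersion. On the fibre over $(p,p')$, this line is the only zero of the
section $\sigma$ of $\vV$, and it is transverse and positive.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\nu$ is nonzero on each component of the chain which joins $z_1$
to $z_2$. If $\sigma(u)=0$, this chain is therefore mapped into $W_\infty$,
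and (i) follows from Lemma~\ref{positivity}. The first assertion of (ii)
follows from \eqref{splitting}, and the uniqueness of the zero from (i).
Near the line, the curves of the fibre are the graphs of the sections of
$\oO(k)$ over it which vanish at $p$ and $p'$. On this vector space $\sigma$
is multiplication by $\nu$, a complex linear isomorphism onto
$H^0(\PP^1,\oO(k)\otimes\omega_{\PP^1})$.
\end{proof}

\subsection{The line is primitive}

When $n$ and $k$ are coprime, the class in the next proposition can be taken
to be a combination of $c_1$ and $D$. This is the role played by the parity
of $n$ in \cite{GN}.

\begin{prop}\label{primitive}
There is a class $\eta\in H^2(\oW;\Z)$ with $\eta(\ell)=1$.
\end{prop}

\begin{proof}
Since $n\ge3$, we can choose a line $\ell_0\subset W_\infty$ and a point
$p\in W_\infty\setminus\ell_0$. Let $F\subset\oM_2(\ell)$ be the closed set
where $\eval_1=p$ and $\eval_2\in\ell_0$. By Lemma~\ref{section}, the
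section $\sigma|_F$ of $\vV$ cuts out transversely the pencil
$F_0\cong\C\PP^1$ of lines joining $p$ to $\ell_0$. The cotangent line
bundle $\mathcal L$ at the first marked point has degree one on $F_0$, so
$\mathcal L|_{F_0}$ has a section $\phi$ with a single, transverse zero
$u_0$.

After shrinking $\mathcal U$ we can extend $\vV$ and $\mathcal L$ to smooth
complex orbibundles over it, and $\sigma|_F$ and $\phi$ to continuous
sections. Take coordinates on a ball centred at $p$. Over the open set where
$\eval_1$ lies in this ball, consider the section
\[
(\mathcal S,\eval_1,\sigma,\phi)\quad\text{of}\quad
\mathcal E\oplus\C^n\oplus\vV\oplus\mathcal L .
\]
Its zero set is compact, and has virtual dimension
\[
2\bigl((2n+k-1)-n-(k-1)-1\bigr)=2n-2 .
\]
Perturb the section as in (V3), and map the resulting pseudocycle to $\oW$
by a smooth approximation of $\eval_2$. This defines a class in
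$H_{2n-2}(\oW;\Z)$.

Before the perturbation, $u_0$ was the only zero with $\eval_2\in\ell_0$. By
compactness, after a small perturbation all such zeros lie near $u_0$, where
$\mathcal U$ is a manifold. The intersection number of the pseudocycle with
$\ell_0$ is therefore the local degree at $u_0$ of the system
\[
\mathcal S=0,\qquad(\eval_1,\eval_2)\in\{p\}\times\ell_0,\qquad
\sigma=0,\qquad\phi=0 .
\]
Each condition is transverse on the solution set of the preceding ones, so
this degree is $\pm1$. Up to sign, $\eta$ is the Poincar\'e dual of the
pseudocycle.
\end{proof}

Fix such an $\eta$ and put $E=D-k\eta$. Then $E\in K^2$, and
$E(A)\equiv|A|$ modulo $k$. In particular
\begin{equation}\label{E}
E(A)\ne0\qquad\text{whenever }0<|A|<k .
\end{equation}

\section{Proof of the main theorem}

\subsection{The associativity equation}

For $|A|\ge1$ define the twisted invariants
\[
\langle\alpha_1,\dots,\alpha_m\rangle_A=
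\int_{[\oM_m(A)]}e(\vV)\,\eval_1^*\alpha_1\cdots\eval_m^*\alpha_m .
\]
They satisfy the divisor equation by (V2). Define classes
$u_A(\alpha_1,\dots,\alpha_m)\in H^*(W_\infty)$ by requiring
\[
\int_{W_\infty}u_A(\alpha_1,\dots,\alpha_m)\,\gamma=
\langle\alpha_1,\dots,\alpha_m,\iota_*\gamma\rangle_A
\]
for all $\gamma\in H^*(W_\infty)$. Set $\tau_A=u_A(D)$ and
\[
U(\alpha_1,\dots,\alpha_m)=\sum_{1\le|A|\le k}
u_A(\alpha_1,\dots,\alpha_m)\,q^A,\qquad \tau=U(D).
\]
By Gromov compactness these series have finitely many terms below each value
of $\overline\omega(A)$. Give $H$ degree $1$ and $q^A$ degree $c_1(A)-|A|$.
The dimension formula shows that $U(\alpha)$ is homogeneous of degree $r$
when $\alpha\in H^{2r}(\oW)$. For $\theta\in H^2(\oW)$ let $\partial_\theta$
be the derivation $q^A\mapsto\theta(A)q^A$, and let $\partial=\partial_D$.

\begin{lemma}\label{local}
If $1\le|A|\le k$ and $A\ne\ell$, then
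\[
u_A(\iota_*\gamma)=\tau_A\,\gamma,\qquad
u_A(\iota_*\gamma,\beta)=u_A(D,\beta)\,\gamma
\]
for all $\gamma\in H^*(W_\infty)$ and $\beta\in H^*(\oW)$. Moreover
\begin{equation}\label{point}
U(\pt)=H^{n-1}\tau+q^\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $A\ne\ell$. By Lemma~\ref{section}(i), the \v Cech class
$\eval_1^*D-\eval_2^*D$ vanishes on the zero set of $\sigma$, and hence on a
neighbourhood of it. The Euler class $e(\vV')$ vanishes on the complement of
that zero set. Their product is therefore zero, and by \eqref{residues} this
reads
\[
(\eval_1^*D-\eval_2^*D)\;\eval_1^*D\;\eval_2^*D\;e(\vV)=0 .
\]
Since $\iota_*h^r=D^{r+1}$, an invariant with two insertions
$\iota_*\gamma$ and $\iota_*\gamma'$ depends on $\gamma,\gamma'$ only
through their product. This proves the first two formulas and, as
$\pt=\iota_*H^{n-1}$, it gives the coefficient of $q^A$ in \eqref{point}.

Finally, $q^\ell$ has degree $n$. Thus $\tau_\ell=0$, and $u_\ell(\pt)$ is
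the number $\langle\pt,\pt\rangle_\ell$. This number is $1$ by
Lemma~\ref{section}(ii) and (V1).
\end{proof}

We write $\equiv$ for equality of the coefficients of all $q^A$ with
$|A|\le k$.

\begin{lemma}\label{wdvv}
Let $\alpha,\beta\in K$, with $\alpha$ inert, and let
$\theta\in H^2(\oW)$. Then
\begin{equation}\label{assoc}
\partial_\theta U(\alpha\beta)+
(\iota^*\theta+\partial_\theta\tau)\,U(\alpha,\beta)
\equiv U(\alpha\theta,\beta)+\partial_\theta U(\alpha)\;U(D,\beta).
\end{equation}
If moreover $\theta\in K^2$, then
\begin{equation}\label{recursion}
\partial U(\theta\alpha)\equiv\partial_\theta\tau\;\partial U(\alpha)
-(h+\partial\tau)\,\partial_\theta U(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Consider a curve $C_1\cup C_2$ with node $z$, whose two parts have classes
$A_1$ and $A_2$. If $|A_1|,|A_2|\ge1$, the residue at $z$ gives an exact
sequence
\[
0\to\vV_{C_1}\oplus\vV_{C_2}\to\vV_{C_1\cup C_2}\to L_{u(z)}\to0 .
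\]
The twist thus replaces the diagonal class in (V2) by $(D\times1)\Delta$,
which is the push-forward of the diagonal of $W_\infty$. If $|A_1|=0$, then
$u^*L$ is trivial on $C_1$ and $\vV_{C_1\cup C_2}=\vV_{C_2}$, so $C_1$
contributes an untwisted invariant. The case $|A_2|=0$ is symmetric.

We now apply (V2) to the two divisions
$(\alpha,\beta\,|\,\theta,\iota_*\gamma)$ and
$(\alpha,\theta\,|\,\beta,\iota_*\gamma)$. The terms with $|A_1|=0$ and
$A_1\ne0$ vanish because $\alpha$ is inert. The terms with $|A_2|=0$ and
$A_2\ne0$ vanish because such curves miss $W_\infty$. The first division
gives
\[
\theta(A)\langle\alpha\beta,\iota_*\gamma\rangle_A
+\langle\alpha,\beta,\theta\,\iota_*\gamma\rangle_A
+\sum\theta(A_2)
\langle\iota_*u_{A_1}(\alpha,\beta),\iota_*\gamma\rangle_{A_2}.
\]
Since $\beta\,\iota_*\gamma=0$, the second gives
\[
\langle\alpha\theta,\beta,\iota_*\gamma\rangle_A
+\sum\theta(A_1)
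\langle\iota_*u_{A_1}(\alpha),\beta,\iota_*\gamma\rangle_{A_2}.
\]
Both sums run over $A_1+A_2=A$ with $|A_1|,|A_2|\ge1$. If $|A|\le k$, then
$|A_2|<k$, so Lemma~\ref{local} applies and yields \eqref{assoc}. To obtain
\eqref{recursion}, replace $(\theta,\beta)$ by $(D,\theta)$ and use
$\alpha D=0$ and the divisor equation.
\end{proof}

\subsection{Inert classes}

We call $f\in\Gamma$ a \emph{fibre class} if $|f|=1$ and $\tau_f$ is a
nonzero number. By homogeneity this forces $c_1(f)=2$.

\begin{prop}\label{fibre}
Let $k\le2n-2$, and suppose that $K$ contains a nonzero inert class of
degree less than $2n$. Then $k\ge n$ and a fibre class exists.
\end{prop}

\begin{proof}
Let $\alpha$ be such a class of maximal degree, so that $E\alpha$ is a
multiple of $\pt$, possibly zero. Put $\mu=1$ if a fibre class exists, and
$\mu=2$ otherwise. Then $H$ divides $\tau_A$ whenever $|A|<\mu$. Suppose
that the conclusion fails. In either case we have $k-1<\mu(n-1)$.

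We claim that $H^{\,n-1-\lfloor|A|/\mu\rfloor}$ divides $u_A(\alpha)$ for
$1\le|A|<k$, and we argue by induction on $|A|$. By \eqref{recursion} with
$\theta=E$ and by \eqref{point}, the class $E(A)\,h\,u_A(\alpha)$ is a
linear combination of $\tau_AH^{n-1}$ and of the products
$\tau_{A_2}u_{A_1}(\alpha)$ with $A_1+A_2=A$. Each of these is divisible by
$H^{\,n-\lfloor|A|/\mu\rfloor}$. Indeed, the first vanishes if $|A|<\mu$,
and for the products either $|A_2|\ge\mu$ or $H$ divides $\tau_{A_2}$. The
claim now follows from \eqref{E}.

In particular $H$ divides $u_A(\alpha)$ whenever $|A|<k$. Choose
$\beta\in K$ with $\alpha\beta=\pt$, and denote reduction modulo $H$ by a
bar. Then $\overline U(\pt)=q^\ell$. We also have
$\overline U(\alpha E,\beta)=0$: if $\alpha E\ne0$, then $\beta\in K^2$ and
$\overline U(\pt,\beta)=\beta(\ell)q^\ell=0$. Hence \eqref{assoc}, with
$\theta=D$ and with $\theta=E$, reduces to
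\[
\partial\overline\tau\cdot\overline U(\alpha,\beta)\equiv-k\,q^\ell,
\qquad
\partial_E\overline\tau\cdot\overline U(\alpha,\beta)\equiv0 .
\]
Let $\ord$ denote the least value of $|A|$ which occurs in a series. It is
additive, because the Novikov ring of the torsion free group $\Gamma$ is a
domain. The first equation gives
$\ord\overline\tau+\ord\overline U(\alpha,\beta)=k$, and so
$\ord\overline\tau<k$. By \eqref{E} we then have
$\ord\partial_E\overline\tau=\ord\overline\tau$, which contradicts the
second equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove (a), and deduce (c) from (b), for every $k\ge2$.

The class $\eta$ restricts to $H$ on $W_\infty$, and therefore to a
generator of $H^2(\partial W;\Z)$. Since $DE=0$, we have
$k^n\eta^n=D^n+(-E)^n$. Thus
\[
\int_{\oW}(-E)^n=k^{n-1}\Bigl(k\int_{\oW}\eta^n-1\Bigr),
\]
which is nonzero because $\eta$ is integral. So $E^{n-1}$ is a nonzero
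element of $K^{2n-2}\cong H^{2n-2}(W)$. As $E|_W=-k\eta|_W$, this proves
(a).

Proposition~\ref{fibre} gives (b) whenever $k<n$, and in particular for
$k=2$.

For (c), let $R_C$ be the union of the nonconstant $J$-holomorphic spheres
of area at most $C$ in the completion of $W$. It is compact by Gromov
compactness. A class which restricts to zero on $R_C$ pulls back to zero on
every moduli space of area at most $C$. The kernels of
$H^i(W)\to\check H^i(R_C)$ decrease with $C$, and their intersection
consists of inert classes. They are finite dimensional, so by (b) they
vanish for large $C$. Finally, $\check H^i(R)\ne0$ implies $\dim R\ge i$.
\end{proof}

\section{Fillings of lens spaces}

Apart from the examples, it remains to prove part (b) of
Theorem~\ref{lens}. We assume that $K$ contains a nonzero inert class of
degree less than $2(2n-1-k)$, and look for a contradiction. Since $K^0=0$,
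we have $k\le2n-2$. By Proposition~\ref{fibre}, $k\ge n$ and a fibre class
exists. Put
\[
d=2n-2-k,\qquad j=n-d=k-n+2\ \ge\ 2 .
\]

\begin{lemma}\label{reduction}
We have $k\le2n-3$, and there is an inert class $\alpha\in K^{2d}$ with
$E^j\alpha\ne0$. If $k>n$, there is only one fibre class.
\end{lemma}

\begin{proof}
Let $f$ be a fibre class, let $\alpha'\in K$ be nonzero and inert of degree
less than $2n$, and choose $\beta\in K$ with $\alpha'\beta=\pt$. The
coefficient of $q^f$ in \eqref{assoc} is
$E(f)\,\tau_fH^{n-1}=u_f(\alpha'E,\beta)$, so $\alpha'E\ne0$. Thus repeated
multiplication by $E$ takes our inert class to a nonzero class of degree
$2n$. Its degree is therefore even, positive and at most $2d$, which gives
the first assertion.

Let $\alpha'=E^{j-1}\alpha$. For $\theta\in K^2$, the coefficient of $q^f$
in \eqref{recursion} is
\[
\Bigl(\int_{\oW}\theta\alpha'\Bigr)\tau_fH^{n-1}
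=-\theta(f)\,h\,u_f(\alpha').
\]
So every fibre class defines on $K^2$ a multiple of the same linear form.
The class $c_1-\frac{n+k}kD\in K^2$ takes the value $1-n/k$ on each of them.
If $k>n$ they therefore agree on $K^2$, and hence on
$H^2(\oW)=K^2\oplus\Q D$.
\end{proof}

\subsection{A normal form for the recursion}

Let $\Gamma_0=\{B\in\Gamma:|B|=0\}$, and call $w(B)=-c_1(B)$ the
\emph{weight} of $B$. Order $\Gamma_0$ first by weight, then by area, and
then by any translation invariant total order. By Gromov compactness there
is a fibre class $f$ such that $f'-f\ge0$ for every fibre class $f'$. Put
\[
x=\tau_f\,q^f,\qquad e=\ell-kf .
\]
Then $x$ has degree $1$ and $w(e)=k-n=j-2$. Moreover $e\ne0$ by
Proposition~\ref{primitive}.

We now write our series in the form $\sum_{B\in\Gamma_0}p_B(x,h)\,q^B$,
where $p_B$ is a polynomial divisible by $x$. In a series of degree $r$, the
polynomial $p_B$ is homogeneous of degree $r+w(B)$. The weights which occur
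are therefore bounded below, and the classes $B$ which occur form a well
ordered set. By the choice of $f$, the series $\tau-x$ involves only classes
$B>0$.

Extend scalars to $\R$ and choose a generic $\theta\in K^2\otimes\R$. Then
$\theta(B)\ne0$ for every nonzero $B\in\Gamma_0$. After rescaling $\theta$
and the class $\alpha$ of Lemma~\ref{reduction}, we may assume that
$\theta(f)=1$ and $\theta^j\alpha=\pt$. We have $\partial=x\,\partial_x$,
and the derivation $\delta=\partial-\partial_\theta$ satisfies $\delta x=0$
and $\delta q^B=-\theta(B)q^B$.

Let $V_i=U(\theta^i\alpha)$ for $0\le i\le j$; this series has degree $d+i$.
Writing $\sim$ for equality in weights at most $j-2$, we obtain from
\eqref{recursion} and \eqref{point}
\begin{equation}\label{system}
\begin{aligned}
\partial V_{i+1}&\sim(h+\partial\tau)\,\delta V_i
-(h+\delta\tau)\,\partial V_i\qquad(0\le i<j),\\
V_j&\sim H^{n-1}\tau+\tau_f^{-k}x^kq^e .
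\end{aligned}
\end{equation}
Indeed, these equations have degree at most $n$, so their terms of weight at
most $k-n$ have degree at most $k$ in $x$.

\begin{lemma}\label{normal}
We can change $x$ and $\tau$, preserving \eqref{system} and the properties
of the series just listed, so that for $w(B)\le j-2$ the coefficient of
$q^B$ in $\tau$ is a constant multiple of $x\,h^{w(B)}$.
\end{lemma}

\begin{proof}
In weight zero this holds by homogeneity, so we may assume that $k>n$. The
weight zero part of $\tau$ is then $x$, by Lemma~\ref{reduction}.

Let $g$ be a series of degree zero and weight $w>0$ which is divisible by
$x$. Put $x'=x\exp(g)$ and $\tau'=\tau-hg$. Let $\partial'$ and $\delta'$ be
the derivations defined as above, with $x'$ in place of $x$. By the chain
rule,
\[
\partial=(1+\partial g)\,\partial',\qquad
\delta=\delta'+(\delta g)\,\partial',
\]
and consequently
\begin{align*}
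h+\partial\tau&=(1+\partial g)(h+\partial'\tau'),\\
h+\delta\tau&=h+\delta'\tau'+(\delta g)(h+\partial'\tau').
\end{align*}
When we substitute these in the first equation of \eqref{system}, the terms
with $\delta g$ cancel. What remains is the primed equation multiplied by
the unit $1+\partial g$. The second equation is also preserved, because
$hH^{n-1}=0$ and $x^kq^e\sim x'^kq^e$.

If the weight $w$ part of $\tau$ is $x\,p(x,h)$, take
\[
g=x\,\frac{p(x,h)-p(-h,h)}{x+h}.
\]
Expressed in terms of $x'$, the series $\tau'$ has the same coefficients as
$\tau$ in weights less than $w$. Its weight $w$ part is
\[
x'p(x',h)-(x'+h)\,g(x',h)=x'p(-h,h),
\]
which has the required form. We do this for $w=1,\dots,j-2$ in turn.
\end{proof}

\subsection{The first order obstruction}

The bound $2n-3$ enters through the following fact.

\begin{lemma}\label{newton}
Write
$\prod_{a=1}^{k-1}\bigl(\lambda-\frac{k-a}a\bigr)=\sum_iP_i\lambda^i$. If
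$1\le i<k/2$, then $P_i+P_{i-1}\ne0$.
\end{lemma}

\begin{proof}
The roots are positive, so by Newton's inequalities the ratios
$\rho_i=|P_i/P_{i-1}|$ decrease strictly for $1\le i\le k-1$. The set of
roots is invariant under inversion, so $|P_i|=|P_{k-1-i}|$ and
$\rho_i\rho_{k-i}=1$. Hence $\rho_i>1$ for $i<k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lens}]
We show that \eqref{system} has no solution with $\tau$ as in
Lemma~\ref{normal}. Let $c=(-k)^{1-n}$, so that $H^{n-1}=c\,(-h)^{n-1}$, and
put
\[
\widetilde V_i=V_i-c\,(-h)^{d-1+i}\tau .
\]
Then \eqref{system} becomes
\begin{equation}\label{shifted}
\begin{aligned}
\partial\widetilde V_{i+1}&\sim(h+\partial\tau)\,\delta\widetilde V_i
-(h+\delta\tau)\,\partial\widetilde V_i-c\,(-h)^{d+i}\,\delta\tau,\\
\widetilde V_j&\sim\tau_f^{-k}x^kq^e .
\end{aligned}
\end{equation}
Let $B$ be the smallest class such that $q^B$ occurs in $\delta\tau$ or in
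some $\widetilde V_i$. Then $B\le e$, so $w=w(B)\le j-2$. Let $v_i$ be the
coefficient of $q^B$ in $\widetilde V_i$. Thus $v_j=\tau_f^{-k}x^k$ if
$B=e$, and $v_j=0$ otherwise.

Suppose first that $B=0$. Then \eqref{shifted} gives $v_{i+1}=-hv_i$, and so
$h^jv_0=0$. But $v_0$ has degree $d$ and is divisible by $x$, so it involves
only powers of $h$ below $d=n-j$. Hence all the $v_i$ vanish. Since $q^0$
does not occur in $\delta\tau$, this contradicts the choice of $B$.

Therefore $B\neq0$ and $\kappa=-\theta(B)\ne0$. Let $t$ be the coefficient
of $q^B$ in $\tau$; it is a multiple of $xh^w$, and is zero if $w<0$. By the
minimality of $B$, the coefficient of $q^B$ in \eqref{shifted} is the linear
equation
\[
\partial v_{i+1}=\kappa(h+x)v_i-h\,\partial v_i-c\kappa\,(-h)^{d+i}\,t .
\]
Lift $v_0$ from $x\R[x,h]/(h^n)$ to a homogeneous element of $x\R[x,h]$,
define lifts of the other $v_i$ by this equation, and then set $h=1$. We
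obtain
\[
v_{i+1}=Tv_i+(-1)^i\,b\,x,\qquad\text{where}\quad
Tx^a=\frac{\kappa-a}{a}\,x^a+\frac{\kappa}{a+1}\,x^{a+1}
\]
and $b$ is a constant which vanishes only if $t=0$. As $v_j$ was homogeneous
of degree $n+w$, its lift has the prescribed value modulo the monomials
$x^a$ with $a\le w$.

The map $p(\lambda)\mapsto p(T)x$ is an isomorphism $\R[\lambda]\to x\R[x]$
which raises the degree by one. Under it, $x^k$ corresponds to a nonzero
multiple of $\prod_{a=1}^{k-1}\bigl(\lambda-\frac{\kappa-a}a\bigr)$. Write
$v_0=p(T)x$, and let $Q(\lambda)$ correspond to the prescribed value of
$v_j$. Then
\begin{equation}\label{final}
\lambda^jp(\lambda)+b\,(\lambda^{j-1}-\lambda^{j-2}+\dots\pm1)
=Q(\lambda)+r(\lambda),
\end{equation}
where $r$ involves only powers of $\lambda$ below $w\le j-2$.

If $B\ne e$, then $Q=0$ and \eqref{final} forces $b=0$ and $p=0$. Then $t$
and all the $v_i$ vanish, again contradicting the choice of $B$. If $B=e$,
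then $\kappa=k$ and $Q$ is a nonzero multiple of the polynomial of
Lemma~\ref{newton}. Comparing the coefficients of $\lambda^{j-1}$ and
$\lambda^{j-2}$ in \eqref{final} gives $P_{j-1}+P_{j-2}=0$. This is
impossible, because $n\le k\le2n-3$ means that $1\le j-1<k/2$.

This proves (b) in the stated range. Parts (a) and (c) follow as in the
proof of Theorem~\ref{main}. Applying (c) to $\eta^{\min\{n-1,\,2n-2-k\}}$
gives the lower bound on $\dim R$.

For the examples, take $\oO_{\PP^{n-1}}(-k)$ with a K\"ahler form which is
flat outside a compact set. If $k<n$, use the integrable structure: the
spheres then cover exactly the zero section. If $k\ge n$, perturb it
generically on a large relatively compact disc bundle, so that all simple
spheres are regular \cite[Chapter~3]{MS}. Every nonconstant sphere has
$c_1\le n-k$. The moduli spaces of unparametrised simple spheres therefore
have dimension at most $2(2n-3-k)$. They are empty for $k\ge2n-2$, and
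otherwise their curves cover a set of Hausdorff dimension, and hence of
covering dimension, at most $2(2n-2-k)$.
\end{proof}

In the last example $\eta^{2n-1-k}$ is nonzero and inert whenever
$n\le k\le 2n-2$. The range of degrees in Theorem~\ref{lens} is therefore
optimal as well.

\end{document}
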